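\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\probAB}{\textsc{($a$:$b$)-coloring}\xspace}
\newcommand{\probLAB}{\textsc{List ($a$:$b$)-coloring}\xspace}
\newcommand{\probSAT}{\textsc{3-SAT}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\DeclareMathOperator{\poly}{poly}

\title{A short proof of the tight lower bound for multicoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{($a$:$b$)-coloring} of a graph gives each vertex $b$ out of $a$ colors, with no color shared by two neighbors. Bonamy, Kowalik, Pilipczuk, Soca\l a and Wrochna proved that, under the Exponential Time Hypothesis (ETH), the existence of such a coloring cannot be decided in time $f(b)\cdot 2^{o(\log b)\cdot n}$, even when $a=\Theta(b^2\log b)$.

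We give a short proof of this theorem whose only external ingredient is the Sparsification Lemma. A formula is written as a system of linear equations in $0/1$ variables, and the system is shortened by repeatedly replacing six equations with five. Each variable then becomes a color and each equation becomes two vertices with lists. The lists are enforced by a circular clique on $a$ vertices. The reduction is unconditional and takes time polynomial in $a$ and the size of the formula.
\end{abstract}

\section{Introduction}\label{sect:intro}

Multicoloring is the variant of graph coloring in which every vertex needs several colors. An \emph{($a$:$b$)-coloring} of a graph $G$ maps each vertex to a $b$-element subset of a palette of size $a$, in such a way that the two ends of every edge get disjoint sets. Equivalently, it is a homomorphism from $G$ to the Kneser graph $KG_{a,b}$. The problem of deciding whether one exists is called \probAB.

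For $b=1$ this is ordinary coloring, which Bj\"orklund, Husfeldt and Koivisto~\cite{BHK} solved on $n$-vertex graphs in time $2^n$, up to polynomial factors. Nederlof~\cite{Nederlof} obtained the bound $(b+1)^n$ for general $b$. For homomorphisms to arbitrary $h$-vertex graphs, Cygan et al.~\cite{Cygan} showed that ETH rules out time $2^{o(n\log h)}$. Bonamy et al.~\cite{BKPSW} then showed that for Kneser graphs the base of the exponent must grow polynomially with $b$.

\begin{theorem}[Bonamy et al.~\cite{BKPSW}]\label{th:main}
Assume ETH, and let $f$ be any function. Then \probAB cannot be solved in time $f(b)\cdot 2^{o(\log b)\cdot n}$, not even on the instances with $a=\Theta(b^2\log b)$.
\end{theorem}

In~\cite{BKPSW} the function $f$ is assumed to be computable, which we will not need. The reduction given there is the only one we know of. It starts from Tovey's normal form~\cite{Tovey} and uses three interdependent greedy colorings to group the variables and clauses and to allocate colors. Assignments to variable groups are encoded as missing colors, and clause groups are checked by a gadget built on Lindstr\"om's detecting matrices~\cite{Lindstrom}. The resulting instance has lists and nonuniform demands, and two further reductions remove these. The last one attaches a whole Kneser graph and relies on the theorem that Kneser graphs are cores.

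\paragraph*{Our contribution.}
We derive Theorem~\ref{th:main} from the following reduction, which we prove from scratch.

\begin{theorem}\label{th:reduction}
Let $b\ge 2^{16}$ and $a\ge 3b^2$ be integers with $a\equiv 1\pmod b$. Given a 3-CNF formula $\varphi$ with $m$ clauses, one can build in time $\poly(m,a)$ a graph on $\Oh(m/\log b+a)$ vertices that has an ($a$:$b$)-coloring if and only if $\varphi$ is satisfiable. The constant in the $\Oh$-notation is absolute.
\end{theorem}

The main observation is that a single equation $\sum_{x\in S}x=r$ in $0/1$ variables costs only two vertices, as long as $|S|\le b$. Regard the variables as colors. One vertex must pick $r$ colors from $S$, and we call these true. The other must pick $|S|-r$ colors from $S$, and we call these false. Edges between vertices of the two kinds prevent a variable from being both. So it is enough to express $\varphi$ by a sparse system of $\Oh(m/\log b)$ equations. We do this by iterating a divisibility argument that replaces six equations with five. No variable groups, encoded assignments or clause gadgets appear. Finally, our lists have long gaps, so the $a$ cyclic intervals of length $b$ suffice to enforce them. These intervals take the place of the Kneser graph, and a direct count takes the place of the theorem on cores.

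Several ideas are borrowed. From~\cite{BKPSW} we take the use of coin weighing to gain the factor $\log b$, the reuse of colors through a greedy coloring, the filler colors, and the plan of removing lists with a rigid graph. Knop, Pilipczuk and Wrochna~\cite{KPW} proved a lower bound for integer programming by writing a formula as linear equations and compressing them all, using a recursion adapted from Cantor and Mills~\cite{CM}. Lemma~\ref{lem:system} does the same block by block, with variable copies in the manner of~\cite{Tovey}. Lemma~\ref{lem:compress} is a pared-down variant of that recursion, and is thus a construction of detecting matrices. Reading the colors of a bipartite list coloring instance as Boolean variables goes back to the link between choosability and Property~B found by Erd\H{o}s, Rubin and Taylor~\cite{ERT}. The graph of cyclic intervals is the well-known circular clique~\cite{Zhu}, and Lemma~\ref{lem:rigid} about it may be folklore. What we add is the direct passage from equations to multicoloring, and the observation that the circular clique is enough to remove the lists.

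Two recent preprints, from OpenAI and Anthropic, claim to refute ETH; see~\cite{Kundu,MIT} for accounts. If they are correct, Theorem~\ref{th:main} also holds vacuously. We make no use of them. Theorem~\ref{th:reduction}, which carries the content of the result, does not depend on the status of ETH.

\paragraph*{Outline.}
Section~\ref{sect:pre} contains the definitions and the compression lemma. Section~\ref{sect:list} reduces \probSAT to the list version of the problem. Section~\ref{sect:nolist} removes the lists and completes the proofs of both theorems.

\section{Preliminaries}\label{sect:pre}

\paragraph*{Notation.}
We write $[k]=\{0,\dots,k-1\}$, and logarithms are binary. The palette is $[a]$, with arithmetic modulo $a$. By repeating literals, we may assume that every clause of a 3-CNF formula has exactly three of them.

\paragraph*{Exponential Time Hypothesis.}
ETH~\cite{IP} asserts that, for some $c>0$, \probSAT on $n$ variables cannot be solved in time $2^{cn}\cdot\poly(n)$. We use it through a standard consequence of the Sparsification Lemma.

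\begin{theorem}[Impagliazzo, Paturi and Zane~\cite{IPZ}]\label{th:ipz}
If for every $\varepsilon>0$ some algorithm solves \probSAT on formulas with $m$ clauses in time $2^{\varepsilon m}\cdot\poly(m)$, then ETH fails.
\end{theorem}

\paragraph*{Lists and arcs.}
An instance $(G,L)$ of \probLAB is a graph with a list $L(v)\subseteq[a]$ at each vertex. We ask for an \emph{$L$-coloring}, that is, an ($a$:$b$)-coloring $\alpha$ with $\alpha(v)\subseteq L(v)$ for all $v$. An \emph{arc} is a set $A_i=\{i+1,\dots,i+b\}$ of $b$ cyclically consecutive colors. A list is \emph{spaced} if its complement in $[a]$ is a union of arcs.

\paragraph*{Equations.}
Throughout, an \emph{equation} $E$ has the form $\sum_{x\in S_E}x=r_E$, where $S_E$ is a set of $0/1$ variables and $r_E$ is an integer with $0\le r_E\le|S_E|$. This includes the empty equation $0=0$. Two equations are \emph{disjoint} if they share no variable. Note that a sum of pairwise disjoint equations is again an equation. The \emph{error} of $E$ under an assignment is its left side minus its right side, and $E$ is \emph{small} if its error always lies between $-3$ and $3$. A system of equations is \emph{$s$-sparse} if every equation has at most $s$ variables and every variable occurs in at most $s$ equations.

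The factor $\log b$ comes from the following fact. Let $e_0,\dots,e_5$ be integers with $|e_0|\le 3$, and put $\sigma=e_1+\dots+e_5$. Then
\begin{equation}\label{eq:six}
e_0=e_1=\dots=e_5=0
\quad\Longleftrightarrow\quad
e_0+\sigma-e_1=\sigma-e_2=\dots=\sigma-e_5=0 .
\end{equation}
Indeed, the five expressions on the right add up to $e_0+4\sigma$. If they vanish, then $4$ divides $e_0$, so $e_0=\sigma=0$, and hence every $e_i$ is zero. The other direction is trivial. In other words, five equations can absorb a sixth one, provided that it is small.

\begin{lemma}\label{lem:compress}
Let $t\ge0$ be an integer, and let $\Bb$ be a system of at most $t5^{t-1}$ pairwise disjoint small equations. In time $\poly(5^t)$ one can find a system of $5^t$ equations with the same solutions as $\Bb$, each of which is the sum of a subfamily of $\Bb$.
\end{lemma}

\begin{proof}
Pad $\Bb$ with empty equations to size exactly $t5^{t-1}$. For $t=0$, output $0=0$. For $t\ge1$, split $\Bb$ into five parts $\Bb_1,\dots,\Bb_5$ of size $(t-1)5^{t-2}$ and the remaining equations $E_{0,j}$, $j\in[5^{t-1}]$. By induction, replace each $\Bb_i$ with equations $E_{i,j}$, $j\in[5^{t-1}]$. Then, for every $j$, replace the six equations $E_{0,j},\dots,E_{5,j}$ with the five sums
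\[
E_{0,j}+\sum_{i=2}^{5}E_{i,j}
\qquad\text{and}\qquad
\sum_{i\in\{1,\dots,5\}\setminus\{k\}}E_{i,j}\quad(k=2,\dots,5).
\]
Since $E_{0,j}$ is small, \eqref{eq:six} applies to the errors of the six equations, so the solutions do not change. The terms of each sum come from different parts of $\Bb$, so it is the sum of a subfamily of $\Bb$.
\end{proof}

\section{Hardness of \probLAB}\label{sect:list}

This section proves the list version of Theorem~\ref{th:reduction}.

\begin{theorem}\label{th:list}
Let $b\ge2^{16}$ and $a\ge3b^2$ be integers. Given a 3-CNF formula $\varphi$ with $m$ clauses, one can build in time $\poly(m,a)$ a graph $G$ on $\Oh(m/\log b+b)$ vertices, with spaced lists $L$, such that $G$ has an $L$-coloring if and only if $\varphi$ is satisfiable.
\end{theorem}

Fix $t=\lfloor(\log b)/16\rfloor$ and $s=16^t$. Then $t\ge1$, $t=\Theta(\log b)$ and $s^4\le b$.

\subsection{The equations}

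\begin{lemma}\label{lem:system}
In time $\poly(m,b)$ one can build an $s$-sparse system $\Ee$ of at most $35m/t+3\cdot5^t$ equations that has a solution if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
For a variable $x$ with $k$ occurrences in $\varphi$, introduce variables $x_1,\dots,x_{2k}$ and the equations
\begin{equation}\label{eq:copy}
x_i+x_{i+1}=1\qquad(1\le i<2k).
\end{equation}
They say that the copies with odd index share one value, which we read as the value of $x$, and that the copies with even index have the opposite value. Represent the $j$-th occurrence of $x$ by $x_{2j-1}$ if it is positive and by $x_{2j}$ if it is negated. For a clause whose literals are represented by $z_1,z_2,z_3$, introduce two fresh variables $y,y'$ and the equation
\begin{equation}\label{eq:clause}
z_1+z_2+z_3+y+y'=3.
\end{equation}
Suitable values of $y,y'$ exist exactly when some $z_i$ equals $1$. So we have at most $7m$ small equations, which have a common solution if and only if $\varphi$ is satisfiable.

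These equations form three classes: \eqref{eq:copy} with $i$ odd, \eqref{eq:copy} with $i$ even, and~\eqref{eq:clause}. Within a class they are pairwise disjoint. Cut each class into blocks of $t5^{t-1}$ equations, the last block possibly being shorter, and apply Lemma~\ref{lem:compress} to every block. Let $\Ee$ be the resulting system.

There are at most $7m/(t5^{t-1})+3$ blocks, and each yields $5^t$ equations, which gives the claimed size. An equation of $\Ee$ uses the variables of one block, so it has at most $t5^t\le s$ of them. A variable occurs in at most three blocks, and hence in at most $3\cdot5^t\le s$ equations of $\Ee$.
\end{proof}

\subsection{The graph}

There may be more variables than colors, so we let distant variables share a color. Say that two distinct variables $x,y$ \emph{conflict} if $x\in S_E$ and $y\in S_F$ for some $E,F\in\Ee$, possibly equal, with $S_E\cap S_F\ne\emptyset$. Given $x$, there are at most $s^4$ ways to choose in turn the equation $E$, a shared variable, the equation $F$ and a variable of $F$. At least one of these choices ends in $x$ itself. Thus $x$ conflicts with fewer than $s^4\le b$ variables, and we can greedily give each variable a color $\gamma(x)$ from the $b$-element set $\{4b,6b,\dots,2b(b+1)\}$ so that
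\begin{equation}\label{eq:inj}
\gamma\text{ is injective on }S_E\cup S_F\text{ whenever }S_E\cap S_F\neq\emptyset.
\end{equation}
In particular, $\gamma$ is injective on every $S_E$.

An equation $E$ asks for $r_E$ ones and $\bar r_E=|S_E|-r_E$ zeros, and both numbers lie between $0$ and $b$. We define $(G,L)$ as follows.
\begin{enumerate}
\item For every $E\in\Ee$ there are two vertices $u_E$ and $v_E$, with lists
\[
L(u_E)=\gamma(S_E)\cup[b-r_E],
\qquad
L(v_E)=\gamma(S_E)\cup\{2b+i : i\in[b-\bar r_E]\}.
\]
\item For all $E,F\in\Ee$, possibly equal, with $S_E\cap S_F\ne\emptyset$, there is an edge $u_Ev_F$.
\end{enumerate}
We call the listed colors below $4b$ \emph{fillers}. The fillers of a vertex $u_E$ are different from those of any vertex $v_F$.

\begin{lemma}\label{lem:forward}
If $\Ee$ has a solution, then $G$ has an $L$-coloring.
\end{lemma}

\begin{proof}
Give $u_E$ all its fillers and the $r_E$ colors of the variables in $S_E$ that have value $1$. Give $v_F$ all its fillers and the $\bar r_F$ colors of the variables in $S_F$ that have value $0$. Each vertex gets $b$ colors from its list, and by~\eqref{eq:inj} adjacent vertices get disjoint sets.
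\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has an $L$-coloring, then $\Ee$ has a solution.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $L$-coloring. Set $x=1$ if $\gamma(x)\in\alpha(u_E)$ for some $E$ with $x\in S_E$, and set $x=0$ otherwise. Consider any $F\in\Ee$. The vertex $u_F$ has only $b-r_F$ fillers, so $\gamma(x)\in\alpha(u_F)$ for at least $r_F$ variables $x\in S_F$. These have value $1$. Likewise, $\gamma(x)\in\alpha(v_F)$ for at least $\bar r_F$ variables $x\in S_F$. These have value $0$, because $v_F$ is adjacent to every $u_E$ with $x\in S_E$. As $r_F+\bar r_F=|S_F|$, exactly $r_F$ variables of $S_F$ have value $1$.
\end{proof}

Each list is a union of intervals of length at most $b$ that start at distinct multiples of $2b$, none larger than $2b(b+1)\le a-2b$. Every such interval is therefore followed by at least $b$ colors outside the list, so the list is spaced. The graph has $2|\Ee|=\Oh(m/\log b+b)$ vertices and is built in time $\poly(m,a)$. Together with Lemmas~\ref{lem:system}--\ref{lem:backward}, this proves Theorem~\ref{th:list}.

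\section{From \probLAB to \probAB}\label{sect:nolist}

Let $K$ be the graph whose vertices are the $a$ arcs, two arcs being adjacent when they are disjoint. Coloring every arc with its own elements is an ($a$:$b$)-coloring of $K$. We show that there is essentially no other.

\begin{lemma}\label{lem:rigid}
Let $a=qb+1$ for an integer $q\ge2$, and let $\alpha$ be an ($a$:$b$)-coloring of $K$. After a permutation of the colors, $\alpha(A)=A$ for every arc $A$.
\end{lemma}

\begin{proof}
For $i\in[a]$, the arcs $A_i,A_{i+b},\dots,A_{i+(q-1)b}$ form a clique $Q_i$. It uses $qb=a-1$ colors, so it misses exactly one. Every arc lies in exactly $q$ of these cliques, and a color appears at most once on each clique. Hence the number of cliques $Q_i$ on which a given color appears is a multiple of $q$, and so it is not $a$. Thus each of the $a$ colors is missed by one of the $a$ cliques, and we can rename the colors so that $Q_i$ misses color $i$.

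The clique $Q_{i+b}$ arises from $Q_i$ by replacing $A_i$ with $A_{i+qb}=A_{i-1}$. The set of colors absent from their $q-1$ common arcs can therefore be written in two ways:
\[
\alpha(A_i)\cup\{i\}=\alpha(A_{i-1})\cup\{i+b\}.
\]
Fix a color $c$. For $i=c-b$ this identity gives $c\in\alpha(A_{c-b})$. For $i=c-b+1,\dots,c-1$ in turn, it passes $c$ from $\alpha(A_{i-1})$ to $\alpha(A_i)$. So every arc containing $c$ receives the color $c$. That is, $A\subseteq\alpha(A)$ for every arc $A$, and both sets have size $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Take $(G,L)$ from Theorem~\ref{th:list}. Form $G'$ by adding a copy of $K$ and joining each vertex $v$ of $G$ to all arcs disjoint from $L(v)$. Since $L(v)$ is spaced, the union of these arcs is exactly $[a]\setminus L(v)$. The graph $G'$ has $\Oh(m/\log b+a)$ vertices and is built in time $\poly(m,a)$.

An $L$-coloring of $G$ extends to $G'$ by coloring each arc with its own elements. Conversely, by Lemma~\ref{lem:rigid}, any ($a$:$b$)-coloring of $G'$ colors $K$ in this way once the colors are renamed. Then every vertex $v$ of $G$ avoids $[a]\setminus L(v)$, so we get an $L$-coloring of $G$. Hence $G'$ has an ($a$:$b$)-coloring if and only if $\varphi$ is satisfiable.
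\end{proof}

The lower bound follows by taking $b$ to be a large constant.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose an algorithm solves the instances with $a=\Theta(b^2\log b)$ in time $f(b)\cdot2^{g(b)\cdot n}$, where $0\le g(b)=o(\log b)$. Let $C$ be the constant hidden in Theorem~\ref{th:reduction}, and let $\varepsilon>0$. Fix $b\ge2^{16}$ so large that $Cg(b)\le\varepsilon\log b$, and put $a=b^2\lceil\log b\rceil+1$. (Any $a\ge 3b^2$ with $a\equiv1\pmod b$ would do, so the constants in $\Theta(b^2\log b)$ play no role.)

Given a 3-CNF formula with $m$ clauses, run the algorithm on the graph from Theorem~\ref{th:reduction}. Since $a$ and $b$ are constants, this decides satisfiability in time
\[
\poly(m)+f(b)\cdot2^{g(b)\cdot C(m/\log b+a)}\le 2^{\varepsilon m}\cdot\poly(m).
\]
As $\varepsilon$ was arbitrary, ETH fails by Theorem~\ref{th:ipz}.
\end{proof}

\begin{thebibliography}{99}

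\bibitem{BHK}
A.~Bj\"orklund, T.~Husfeldt, and M.~Koivisto.
Set partitioning via inclusion-exclusion.
\emph{SIAM J. Comput.}, 39(2):546--563, 2009.

\bibitem{BKPSW}
M.~Bonamy, \L.~Kowalik, M.~Pilipczuk, A.~Soca\l a, and M.~Wrochna.
Tight lower bounds for the complexity of multicoloring.
\emph{ACM Trans. Comput. Theory}, 11(3), 2019. arXiv:1607.03432.

\bibitem{CM}
D.~G. Cantor and W.~H. Mills.
Determination of a subset from certain combinatorial properties.
\emph{Canad. J. Math.}, 18:42--48, 1966.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca\l a.
Tight bounds for graph homomorphism and subgraph isomorphism.
In \emph{SODA}, 2016.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

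\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{KPW}
D.~Knop, M.~Pilipczuk, and M.~Wrochna.
Tight complexity lower bounds for integer linear programming with few constraints.
In \emph{STACS}, 2019. arXiv:1811.01296.

\bibitem{Kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{Lindstrom}
B.~Lindstr\"om.
On a combinatorial problem in number theory.
\emph{Canad. Math. Bull.}, 8:477--490, 1965.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{Nederlof}
J.~Nederlof.
Inclusion exclusion for hard problems.
Master's thesis, Utrecht University, 2008.

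\bibitem{Tovey}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.}, 8(1):85--89, 1984.

\bibitem{Zhu}
X.~Zhu.
Circular chromatic number: a survey.
\emph{Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
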